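\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{op}[lemma]{Open Problem}

\title[Nonconvex singularities and nonround self-shrinkers]{Nonconvex singularities and nonround self-shrinkers of fully nonlinear extrinsic geometric flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study hypersurfaces of $\rr^{n+1}$, $n\geq2$, that contract with speed $F^\alpha$, where $F$ is a $1$-homogeneous curvature function that is elliptic at the round cylinder. The class contains the powers of the mean curvature and of $S_k$ for $k<n$. We prove that the Huisken--Sinestrari convexity estimate fails for every $\alpha>1$ and every concave $F$ in this class: a closed embedded solution pinches a neck at which the ratio of the principal curvatures stays below a negative constant.

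We also show that the classification of self-shrinkers breaks down on both sides of $\alpha=1$. For every $\alpha>1$ there is a complete nonconvex self-shrinker with two conical ends, and for $\alpha>3$ there are at least $\lceil\frac{\alpha-3}{2}\rceil$ closed embedded nonconvex ones. All of them are mean convex. For $\frac{n}{n+2}<\alpha<1$ there is a closed strictly convex self-shrinker that is not a sphere, so the exponent in the known uniqueness theorems is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A family of hypersurfaces $M_t\subset\rr^{n+1}$, $n\geq2$, contracts by a power of a curvature function if
\begin{equation}\label{eq:flow}
\partial_tX=-F(\kappa)^\alpha\,\nu,\qquad\alpha>0,
\end{equation}
where $\nu$ is the outer unit normal and $\kappa$ is the vector of principal curvatures, positive on spheres. Throughout the article we make two assumptions.
\begin{enumerate}
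\item[(F1)] $\Gamma\subset\rr^n\setminus\{0\}$ is an open, symmetric, convex cone that contains the positive cone and the vector $(0,1,\ldots,1)$.
\item[(F2)] $F:\Gamma\to(0,\infty)$ is smooth, symmetric and $1$-homogeneous, satisfies $\partial_iF>0$ for all $i$, and extends continuously by zero to $\partial\Gamma$.
\end{enumerate}
We normalize $F(0,1,\ldots,1)=1$. A hypersurface is \emph{admissible} if $\kappa\in\Gamma$ everywhere, and it is then mean convex. The main examples are the mean curvature $H$, the roots $S_k^{1/k}$ of the elementary symmetric polynomials, and the quotients $(S_k/S_j)^{1/(k-j)}$, on the G\aa rding cones $\Gamma_k$ with $j<k\leq n-1$. These examples are concave. In particular, \eqref{eq:flow} includes the $H^\alpha$-flow and, for $\alpha=k$, the $S_k$-flow.

A \emph{self-shrinker} is an admissible hypersurface $M$ with
\begin{equation}\label{eq:shrinker}
F(\kappa)^\alpha=\langle X,\nu\rangle .
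\end{equation}
Its dilations $((1+\alpha)(T-t))^{1/(1+\alpha)}M$ solve \eqref{eq:flow}, up to reparametrization.

\subsection{Background and classical examples}
The singularities of the mean convex mean curvature flow are governed by three results.
\begin{enumerate}
\item[(I)] \emph{The convexity estimate} of Huisken--Sinestrari \cite{HS}; see also White \cite{Wh}. On a closed solution, for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{eq:convest}
\min_i\kappa_i\geq-\eta F-C_\eta
\end{equation}
up to the singular time.
\item[(II)] Mean convex, properly embedded self-shrinkers are round spheres or products of round spheres with Euclidean spaces \cite{Hu,CM}.
\item[(III)] In particular, closed convex self-shrinkers are round.
\end{enumerate}

In degree $\alpha=1$ these results are robust. Andrews--Langford--McCoy proved (I) for convex speeds \cite{ALM1} and for surfaces \cite{ALM2}, and Lynch proved it for a class of concave speeds \cite{Ly}. McCoy obtained versions of (II) for closed hypersurfaces \cite{Mc}. Alessandroni--Sinestrari proved (I) for a speed asymptotic to $H/\log H$ \cite{AS}.

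Much less is known when $\alpha\neq1$. Schulze developed the $H^\alpha$-flow of convex and of mean convex hypersurfaces \cite{Sc1,Sc3}, but his pinching estimates \cite{Sc2} require convex initial data. Gao--Li--Ma proved (III) for strictly convex hypersurfaces when $F=S_k^{1/k}$, $k<n$ and $\alpha\geq1$ \cite{GLM}, and Gao--Li--Wang treated a class of inverse-concave speeds with $\alpha>1$ \cite{GLW}. For the Gauss curvature, which does not satisfy (F1), Brendle--Choi--Daskalopoulos proved (III) for $F=K^{1/n}$ and all $\alpha>\frac{n}{n+2}$ \cite{BCD}. The value $\frac n{n+2}$ is the exponent at which the sphere loses its linear stability, and it is the same for every $F$.

To our knowledge, the following questions have remained open, even for $F=H$. Do (I) and (II) hold for $\alpha>1$? Does (III) hold for $\frac n{n+2}<\alpha<1$, as it does for the Gauss curvature? We answer both in the negative.

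\subsection{Results}
On a rotational hypersurface, $\kappa_1$ denotes the meridional curvature and $\kappa_2$ the rotational one, which has multiplicity $n-1$. Our first result concerns the convexity estimate.

\begin{mainthm}\label{thm:A}
Let $F$ be concave and let $\alpha>1$. There are $\delta>0$ and a maximal solution $M_t$, $0\leq t<T<\infty$, of \eqref{eq:flow} by closed, embedded, admissible, rotational hypersurfaces with the following property. Each $M_t$ has a neck of radius $r(t)$, with $r(t)\to0$ as $t\to T$, along which
\[
\kappa_1\leq-\delta\kappa_2=-\frac{\delta}{r(t)},\qquad F\leq\kappa_2 .
\]
Consequently, \eqref{eq:convest} fails for every $\eta<\delta$ and every $C_\eta$.
\end{mainthm}

For instance, there is no convexity estimate for the $H^\alpha$-flow with $\alpha>1$, nor for the $S_k$-flow with $2\leq k\leq n-1$. The next two theorems do not require concavity.

\begin{mainthm}\label{thm:B}
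\leavevmode
\begin{enumerate}
\item[(i)] For every $\alpha>1$ there is a properly embedded rotational self-shrinker diffeomorphic to $\rr\times\mathbb S^{n-1}$. It has bounded curvature, satisfies $\kappa_1<0$ everywhere, and is asymptotic to a round double cone.
\item[(ii)] For every integer $\ell\geq1$ and every $\alpha>2\ell+1$ there is an embedded, star-shaped, rotational self-shrinker diffeomorphic to $\mathbb S^n$ with exactly $\ell$ necks. In particular, it is not convex.
\end{enumerate}
\end{mainthm}

Thus (II) fails for every $\alpha>1$. It fails among closed hypersurfaces for the $H^\alpha$-flow with $\alpha>3$ and for the $S_k$-flow with $4\leq k\leq n-1$, so the convexity hypothesis in \cite{GLM} cannot be weakened to admissibility.

\begin{mainthm}\label{thm:C}
For every $\alpha\in(\frac n{n+2},1)$ there is a closed, strictly convex, rotational self-shrinker with $\kappa_1<\kappa_2$ away from its two poles. In particular, it is not a sphere.
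\end{mainthm}

In terms of the equation $S_k^p=\langle X,\nu\rangle$ with $k<n$, uniqueness holds for $p\geq\frac1k$ by \cite{GLM}, and it fails for all $p\in\bigl(\frac{n}{k(n+2)},\frac1k\bigr)$.

The exponents $1,3,5,\ldots$ have a common origin. Near the cylinder, the slope of a rotational self-shrinker is governed by the Hermite equation of order $\alpha$, and the odd integers are the Dirichlet eigenvalues of that equation on a half-line.

\subsection{Related results}
Nonround convex self-shrinkers are known for small powers of the curvature of curves \cite{An1}, of the harmonic mean curvature \cite{Ana}, and of the Gauss curvature \cite{AR}. These speeds do not satisfy (F1). Conical self-shrinking ends were constructed by Kleene--M\o ller for the mean curvature \cite{KM}, by Guo in degree one \cite{Gu}, and by Alencar--Batista--Silva Neto for the $S_k$-flow \cite{ABS}. Theorem \ref{thm:B}(i) joins two conical ends into a complete admissible hypersurface. Cheng--Lai--Wei constructed singular self-similar tori for odd $k$ \cite{CLW}, whereas our examples are smooth. For strictly convex initial data, Luo--Wei--Zhang--Zhou proved that the $S_k$-flow converges to a round point \cite{LWZZ}.

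\subsection{Relation to previous work}
Our method is taken from the study of rotational translators by Torres Santaella \cite[Sections 3 and 4]{TS}, which builds on Rengaswami \cite{Re}. There, the soliton equation is solved for the meridional curvature along an implicit branch through the cylindrical direction, and the levels of the resulting phase serve as barriers. We apply this scheme to self-shrinkers, which are not considered in \cite{TS}. The two levels we use are $\kappa_1=0$ and $\kappa_1=\kappa_2$, and the same branch controls the neck in Theorem \ref{thm:A}.

Three further ideas are borrowed. For the mean curvature, the long caps of Section \ref{sec:asym} are those of Angenent--Daskalopoulos--\v Se\v sum \cite{ADS}. Counting self-similar profiles by the zeros of a linearization at a constant solution is classical in the theory of blow-up \cite[Chapter IV]{SGKM}. The lower barrier for the slope in Section \ref{sec:neck} is modeled on that of Friedman--McLeod \cite{FM}.

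\subsection{Organization}
Section \ref{sec:prelim} derives the rotational equations. Section \ref{sec:barriers} develops the barriers, and Section \ref{sec:asym} studies the two ends of the shooting family. Section \ref{sec:closed} proves Theorems \ref{thm:C} and \ref{thm:B}(ii), Section \ref{sec:cat} proves Theorem \ref{thm:B}(i), and Section \ref{sec:neck} proves Theorem \ref{thm:A}. Section \ref{sec:further} lists the ranges that remain open.

\section{Geometric preliminaries and the implicit branch}\label{sec:prelim}

\subsection{The branch}
By (F1), $H>0$ on $\Gamma$. Hence $\{a:(a,1,\ldots,1)\in\Gamma\}=(a_-,\infty)$ with $1-n\leq a_-<0$. The function $f(a)=F(a,1,\ldots,1)$ is a diffeomorphism from this interval onto an interval $(0,f_\infty)$. It satisfies $f(0)=1$ and, by symmetry and Euler's identity, $f(1)=nf'(1)$. We write
\[
g=f^{-1},\qquad\beta=\alpha^{-1},\qquad R=f(1)^{1/(1+\beta)}>1 .
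\]

\subsection{Rotational self-shrinkers}
Let $(x(\tau),r(\tau))$ be a profile curve parametrized by arclength, to be rotated about the $x$-axis. Its normal is $(\cos\theta,\sin\theta)$ and its tangent is $(-\sin\theta,\cos\theta)$. Then $\kappa_1=\dot\theta$ and $\kappa_2=r^{-1}\sin\theta$. We set
\[
h=x\cos\theta+r\sin\theta,\qquad q=-x\sin\theta+r\cos\theta,\qquad\rho=\frac1{\kappa_2},\qquad a=\frac{\kappa_1}{\kappa_2},
\]
so that $h=\langle X,\nu\rangle$ and $q=\langle X,\dot X\rangle$. Direct computation gives
\begin{equation}\label{eq:basic}
\begin{gathered}
\dot h=\kappa_1q,\qquad\dot q=1-\kappa_1h,\\
\dot\kappa_2=\frac{\cos\theta}{r}(\kappa_1-\kappa_2),\qquad q\cos\theta=(\rho-h)\sin\theta .
\end{gathered}
\end{equation}
Where $0<\theta<\pi$, equation \eqref{eq:shrinker} reads $f(a)=P$, where $P=h^\beta\rho$ is the \emph{phase}. It is therefore equivalent to the system
\begin{equation}\label{eq:system}
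\dot x=-\sin\theta,\qquad\dot r=\cos\theta,\qquad\dot\theta=\frac{\sin\theta}{r}\,g(P),
\end{equation}
which is smooth on $\mathcal U=\{r>0,\ 0<\theta<\pi,\ h>0,\ P<f_\infty\}$. The system is invariant under $(\tau,x,\theta)\mapsto(-\tau,-x,\pi-\theta)$. Hence a solution with $\theta=\frac\pi2$ at $x=0$ is symmetric about $\{x=0\}$.

The cylinder $r=1$ and the sphere $|X|=R$ are solutions. The next lemma follows from uniqueness for \eqref{eq:system}.

\begin{lemma}\label{lem:explicit}
At a point with $\theta=\frac\pi2$ we have $P=r^{1+\beta}$. Thus $\dot\theta$ has the sign of $r-1$ there, and it vanishes only if the solution is the cylinder. At a point with $q=0$ we have $\rho=h$, and $a=1$ holds there only if the solution is the sphere.
\end{lemma}

We call a point with $\theta=\frac\pi2$ a \emph{top} if $r>1$ and a \emph{neck} if $r<1$.

\subsection{The graphical equation}
For a graph $r=r(x)$, let $W=(1+r_x^2)^{1/2}$ and $S=r-xr_x=hW$. Then \eqref{eq:system} becomes
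\begin{equation}\label{eq:graph}
r_{xx}=-\frac{W^2}{r}\,g(P),\qquad P=rS^\beta W^{1-\beta}.
\end{equation}
Its linearization at $r=1$ is
\begin{equation}\label{eq:lin}
f'(0)v''-\beta xv'+(1+\beta)v=0 .
\end{equation}
In the variable $z=x\sqrt{\beta/f'(0)}$, the slope $\psi=v'$ solves the Hermite equation
\begin{equation}\label{eq:hermite}
\psi_{zz}-z\psi_z+\alpha\psi=0 .
\end{equation}
We use the following classical facts \cite[Sections 12.2, 12.9 and 12.11]{DLMF}. The solutions of \eqref{eq:hermite} that grow at most exponentially as $z\to+\infty$ are the multiples of $\mathcal H_\alpha(z)=e^{z^2/4}D_\alpha(z)$, where $D_\alpha$ is the parabolic cylinder function. The zeros of $\mathcal H_\alpha$ are simple, and the number of positive zeros equals the number of odd positive integers smaller than $\alpha$. Finally, $\mathcal H_\alpha(0)=0$ only if $\alpha$ is an odd integer.

\section{Barriers and phase dynamics}\label{sec:barriers}

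By \eqref{eq:basic}, every solution of \eqref{eq:system} satisfies the phase identity
\begin{equation}\label{eq:phase}
\frac{r\dot P}{P}=(1-a)\cos\theta+\frac{\beta aq\sin\theta}{h}.
\end{equation}
In particular, $\dot P$ has the sign of $\cos\theta$ on the level $a=0$, and it has the sign of $q$ on the level $a=1$.

\subsection{Solutions issuing from the axis}

\begin{lemma}\label{lem:tip}
For every $L>0$ there is a solution of \eqref{eq:system} that generates a smooth hypersurface with a pole at $(L,0)$, where $\theta=0$. Near the pole, $h$ and $\rho$ are smooth functions of $(\sin^2\theta,L)$. At the pole, $a=1$ and $\rho=f(1)L^{-\beta}$. For $L=R$ the solution is the sphere.
\end{lemma}

\begin{proof}
Where $a>0$ and $\theta<\frac\pi2$ we use $\theta$ as the parameter. By \eqref{eq:basic}, the system is equivalent to
\[
h_\theta=(\rho-h)\tan\theta,\qquad\rho_\theta=\rho\bigl(g(h^\beta\rho)^{-1}-1\bigr)\cot\theta .
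\]
Let $\omega=\sin^2\theta$ and $h=L+\omega\chi$. With respect to the variable $\log\sin\theta$, we obtain the autonomous system
\[
\omega'=2\omega,\qquad\rho'=\rho\bigl(g(h^\beta\rho)^{-1}-1\bigr),\qquad\chi'=\frac{\rho-h}{1-\omega}-2\chi .
\]
It has the equilibrium $\omega=0$, $\rho=f(1)L^{-\beta}$, $\chi=\frac12(\rho-L)$. The eigenvalues there are $2$, $-f(1)/f'(1)=-n$ and $-2$. The unstable manifold is therefore a smooth graph over $\omega$ that depends smoothly on $L$. The resulting support function $h$ is smooth near the pole of $\mathbb S^n$ and has positive radii of curvature, so the hypersurface is smooth. For $L=R$, the unstable manifold is $\rho=R$, $\chi=0$.
\end{proof}

We denote this solution by $\mathtt c_L$ and measure $\tau$ from the pole. From now on $L>R$. Then $\rho<h$ at the pole, and hence $q<0$ for small $\tau>0$.

\begin{proposition}\label{prop:cap}
Let $L>R$. There is a first $\tau_1\in(0,\infty)$ at which $\mathtt c_L$ satisfies $\theta=\frac\pi2$ or $q=0$. Moreover, $0<a<1$ on $(0,\tau_1]$.
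\end{proposition}

\begin{proof}
Let $(0,\tau_1)$ be the maximal interval on which the solution exists with $\theta<\frac\pi2$ and $q<0$. On this interval, \eqref{eq:phase} gives $\dot P>0$ wherever $a=0$, and so $a>0$. It also gives $\dot P<0$ wherever $a\geq1$. If $a\geq1$ held at some point, then $P$ would increase strictly from that point back to the pole, where $P=f(1)$. This is impossible, so $a<1$.

Thus $r$ and $\theta$ increase, while $x$ and $|X|$ decrease. Also, $q<0$ gives $x>0$ and $h>\rho$, so that $h^{1+\beta}>P>1$. Hence $\tau_1\leq2L$, and away from the pole the solution stays in a compact subset of $\mathcal U$. It therefore extends past $\tau_1$, where $\theta=\frac\pi2$ or $q=0$.

It remains to consider the endpoint. If $a(\tau_1)=0$, then $\dot P(\tau_1)\leq0$, so $\theta(\tau_1)=\frac\pi2$ by \eqref{eq:phase} and the solution is the cylinder. If $a(\tau_1)=1$, then $\dot P(\tau_1)\geq0$, so $q(\tau_1)=0$ and the solution is the sphere. Both cases are impossible.
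\end{proof}

We call the arc $0\leq\tau\leq\tau_1$ the \emph{cap}. According to its endpoint, we split $(R,\infty)$ into the three sets
\[
\mathcal L_+=\{\theta=\tfrac\pi2,\ q<0\},\qquad\mathcal L_0=\{\theta=\tfrac\pi2,\ q=0\},\qquad\mathcal L_-=\{\theta<\tfrac\pi2,\ q=0\}.
\]
For $L\in\mathcal L_+$, the cap ends at a top with $x=-q>0$. Since $0<a<1$ there, its radius lies in $(1,R)$.

\begin{lemma}\label{lem:open}
The sets $\mathcal L_+$ and $\mathcal L_-$ are open.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tip}, the inequality $q<0$ near the pole is locally uniform in $L$. At $\tau_1$ we have $\dot\theta>0$. If $q(\tau_1)=0$, we also have $\dot q=1-\kappa_1\rho=1-a>0$. Both exits are thus transversal, and the claim follows by continuous dependence.
\end{proof}

\subsection{Continuation for $\alpha>1$}

\begin{lemma}\label{lem:allplus}
If $\alpha>1$, then $\mathcal L_+=(R,\infty)$.
\end{lemma}

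\begin{proof}
Suppose that $q(\tau_1)=0$. We parametrize the cap by $c=\cos\theta\in[c_1,1]$, where $c_1\geq0$. Let $d=h_c=-q/\sin\theta$, so that $d(c_1)=0$ and $d\geq0$. On $[c_1,1)$, \eqref{eq:basic} gives
\[
\rho=h-cd,\qquad(1-c^2)d_c=\rho(a^{-1}-1)>0 .
\]
Hence $P_c=-h^\beta G$, where $G=cd_c-\beta\rho d/h$.

At a zero of $G$ we have $a_c=0$ and $\rho_c=-cd_c=-\beta\rho d/h$. Therefore, at such a point,
\[
d_{cc}=d_c\Bigl(\frac{2c}{1-c^2}-\frac{\beta d}{h}\Bigr),\qquad\Bigl(\frac{\beta\rho d}{h}\Bigr)_c=d_c\Bigl(\frac{\beta\rho}{h}-(1+\beta)\frac{cd}{h}\Bigr),
\]
and consequently
\[
G_c=d_c\Bigl(1+\frac{2c^2}{1-c^2}+\frac{cd}{h}-\frac{\beta\rho}{h}\Bigr)>0,
\]
because $\beta<1$ and $\rho\leq h$. Since $G(c_1)\geq0$, it follows that $G>0$ on $(c_1,1)$. Then $P$ decreases in $c$, and $f(1)=P(1)<P(c_1)$. This contradicts Proposition \ref{prop:cap}.
\end{proof}

\begin{proposition}\label{prop:continuation}
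If $\alpha>1$ and $L>R$, then $\mathtt c_L$ continues in $\mathcal U$ until it meets $\{x=0\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:explicit}, after the cap the curve consists of \emph{descents}, where $\theta>\frac\pi2$, alternating with \emph{ascents}, where $\theta<\frac\pi2$. We claim that, as long as $x\geq0$,
\begin{equation}\label{eq:apriori}
r<R,\qquad a<1,\qquad h\geq R^{-\alpha},\qquad r\sin\theta\geq R^{-\alpha}.
\end{equation}
These bounds confine the solution to a compact subset of $\mathcal U$, on which $\dot x\leq-R^{-1-\alpha}$. Hence they prove the proposition. We verify them inductively, starting from a top of radius $r_1<R$. The first top has this property by Lemma \ref{lem:allplus}.

\emph{Step 1: the descent.} Here $\cos\theta<0$, $q<0$ and $h\leq r\sin\theta$. By \eqref{eq:phase}, $\dot P<0$ while $0\leq a\leq1$. Hence $a<1$, and once $a$ is negative it stays negative. By \eqref{eq:basic}, $\kappa_2$ increases, so $\rho\leq r_1$. While $a\geq0$ we have $h^\beta=P/\rho\geq1/R$. While $a<0$ we have $\dot h=\kappa_1q>0$. This proves \eqref{eq:apriori} on the descent. It ends either at $x=0$ or at a neck, whose radius we call $r_2$.

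\emph{Step 2: the next ascent.} We regard $\sin\theta$ as a function of $r$, denoted by $w_-$ on the descent and by $w_+$ on the ascent. Then $w_\pm'=\kappa_1$ and $w_\pm(r_2)=1$. Let
\[
A(r,w)=\frac wr\,g\bigl((rw)^\beta r/w\bigr).
\]
On the descent, $h\leq rw_-$, and the argument of $g$ in $A(r,w_-)$ is at most $r_1^{1+\beta}<f(1)$. On the ascent, $h\geq rw_+$, and the argument of $g$ in $A(r,w_+)$ is at most $P$. So both expressions are defined, and
\[
w_-'\leq A(r,w_-),\qquad w_+'\geq A(r,w_+).
\]
By the comparison principle for ordinary differential equations, $w_+\geq w_-$. Since $w_-(r_1)=1$, the ascent cannot pass the radius $r_1$. Along it, $\rho=r/w_+\leq r/w_-\leq r_1$ and $h\geq rw_+\geq rw_-\geq R^{-\alpha}$.

Finally, suppose that $a$ reaches $1$ for a first time on the ascent. Then $q\geq0$ there by \eqref{eq:phase}, so $h\leq\rho$ by \eqref{eq:basic}. This gives $P\leq r_1^{1+\beta}<f(1)$, a contradiction. Thus \eqref{eq:apriori} holds on the ascent, and the next top, if there is one, has radius at most $r_1$.
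\end{proof}

\section{Asymptotics of the caps}\label{sec:asym}

\subsection{Caps near the sphere}

\begin{proposition}\label{prop:nearsphere}
If $\alpha>\frac n{n+2}$, then $\mathcal L_+$ contains an interval $(R,R+\eps)$.
\end{proposition}

\begin{proof}
For $L$ near $R$, the support function $h(\theta,L)$ is smooth for $0\leq\theta\leq\frac\pi2$, and $q=h_\theta$. The radii of curvature are $h_{\theta\theta}+h$ and $h+h_\theta\cot\theta$. Linearizing \eqref{eq:shrinker}, we find that $\phi=\partial_Lh|_{L=R}$ solves
\[
\phi''+(n-1)\cot\theta\,\phi'+\mu\phi=0,\qquad\phi(0)=1,\qquad\mu=n(1+\beta).
\]
By hypothesis, $\mu<2(n+1)$. The function $\zeta=-\phi'$ satisfies $\zeta(0)=0$, $\zeta'(0)=1+\beta$ and
\[
\zeta''+(n-1)\cot\theta\,\zeta'+\Bigl(\mu-\frac{n-1}{\sin^2\theta}\Bigr)\zeta=0 .
\]
The function $\zeta_0=\sin\theta\cos\theta$ solves the same equation with $2(n+1)$ in place of $\mu$. Hence
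\[
\bigl(\sin^{n-1}\theta\,(\zeta'\zeta_0-\zeta\zeta_0')\bigr)'=(2(n+1)-\mu)\sin^{n-1}\theta\,\zeta\zeta_0 .
\]
If $\zeta$ had a first zero in $(0,\frac\pi2]$, integrating up to it would give $\zeta'\zeta_0>0$ there, which is impossible. So $\zeta/\theta$ is positive on $[0,\frac\pi2]$. Since $q/\theta=-(L-R)\zeta/\theta+O((L-R)^2)$ uniformly in $\theta$, the claim follows.
\end{proof}

\subsection{Long caps}
The linearization \eqref{eq:lin} has a solution with Gaussian growth. The barrier in the following proof shows that long caps do not select it.

\begin{proposition}\label{prop:long}
Let $\alpha>0$, and let $L_i\in\mathcal L_+$ tend to infinity. Then the abscissas of the first tops are bounded. On each compact interval of the $x$-axis, $\mathtt c_{L_i}$ is eventually a graph $r_i$, and $r_i\to1$. Moreover, along a subsequence there are $\eps_i>0$ such that $\eps_i^{-1}r_i'$ converges, smoothly on compact intervals, to a nonzero multiple of $\mathcal H_\alpha(z)$.
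\end{proposition}

\begin{proof}
For $L\in\mathcal L_+$, the cap is a concave graph over an interval $[x_*,L)$, where $x_*>0$, $1<r(x_*)<R$ and $0<a<1$. The function $p=-r_x$ increases from $0$ to $\infty$. By \eqref{eq:graph},
\begin{equation}\label{eq:pa}
p_x=\frac{aW^2}{r},\qquad r\frac{f'(a)}{f(a)}\,a_x=-p+a\Bigl(\frac{\beta xW^2}{r+xp}+(1-\beta)p\Bigr).
\end{equation}
We fix first $p_0\in(0,\frac1{4R}]$ small and then $x_0$ large, independently of $L$, so that
\[
\frac{\beta x}{R+xp_0}>1+\beta+2\max_{[0,1]}\frac{f'}{f}\quad\text{for }x\geq x_0,\qquad(x_0p_0)^\beta>2^{1+\beta/2}f(1).
\]

\emph{Step 1.} We claim that $a\leq p$ at every point of the cap with $x\geq x_0$, $p<p_0$ and $r\geq\frac34$. At a point with $x\geq x_0$ and $a=p\leq p_0$, \eqref{eq:pa} gives
\[
r(a-p)_x=p\Bigl[\frac{f}{f'}\Bigl(\frac{\beta xW^2}{r+xp}-1+(1-\beta)p\Bigr)-W^2\Bigr]>0 .
\]
Suppose that the claim fails at $x_1$. Then $a>p$ persists up to the point $x_2$ where $p=p_0$. On $[x_1,x_2]$ we have $p_x\geq p/R$, so $r(x_1)-r(x_2)\leq Rp_0\leq\frac14$. Hence $r(x_2)\geq\frac12$, and
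\[
P(x_2)\geq\tfrac12(x_0p_0)^\beta\,2^{-\beta/2}>f(1).
\]
This contradicts $a<1$ and proves the claim. At the top we have $p=0<a$ and $r>1$, so the claim also gives $x_*<x_0$.

\emph{Step 2.} Fix $\Lambda>x_0$. By concavity, $p\leq R/(L_i-\Lambda)\to0$ on $[x_*,\Lambda]$. Hence $r_i\geq\frac34$ there for large $i$, and Step 1 gives $0<a\leq p\to0$ on $[x_0,\Lambda]$. It follows that $P\to1$, and then $r_i\to1$, on this interval. By continuous dependence, $r_i\to1$ smoothly on every compact interval.

Let $\eps_i=|r_i(x_0)-1|+|r_i'(x_0)|$. A subsequence of $(r_i-1)/\eps_i$ converges smoothly on compact intervals to a nonzero solution $v$ of \eqref{eq:lin}. Since \eqref{eq:lin} has no nonzero constant solution, $v'\not\equiv0$. The inequalities $0\leq p_x\leq pW^2/r$ pass to the limit and give $0\leq-v''\leq-v'$ on $[x_0,\infty)$. So $v'$ grows at most exponentially, and it is a multiple of $\mathcal H_\alpha$.
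\end{proof}

\section{Closed self-shrinkers}\label{sec:closed}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\frac n{n+2}<\alpha<1$. The set $\mathcal L_+$ is nonempty by Proposition \ref{prop:nearsphere}. It is also bounded. Otherwise, Proposition \ref{prop:long} would show that the first tops accumulate at a zero of $\mathcal H_\alpha$ in $[0,\infty)$, and there is no such zero when $\alpha<1$.

The interval $(R,\infty)$ is connected, and $\mathcal L_\pm$ are disjoint and open. Hence $\mathcal L_0$ is nonempty. For $L\in\mathcal L_0$, the cap ends at $x=0$ with $\theta=\frac\pi2$. The cap and its reflection therefore generate a smooth closed self-shrinker. By Proposition \ref{prop:cap}, it satisfies $0<\kappa_1<\kappa_2$ away from the poles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(ii)}]
Let $\alpha>2\ell+1$. For $L>R$, let $N(L)$ be the number of tops and necks of $\mathtt c_L$ in $\{x>0\}$. By Proposition \ref{prop:continuation}, the arc from the pole to $\{x=0\}$ is compact and depends continuously on $L$. By Lemma \ref{lem:explicit}, the zeros of $\theta-\frac\pi2$ on it are simple. Hence $N$ is finite, and for $L'$ near $L$ we have
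\begin{equation}\label{eq:jump}
N(L)\leq N(L')\leq N(L)+1,
\end{equation}
with $N(L')=N(L)$ unless $\mathtt c_L$ has $\theta=\frac\pi2$ at $x=0$.

For $L$ near $R$, the arc is close to a quarter of a circle, and so $N(L)\leq1$. The function $\mathcal H_\alpha$ has at least $\ell+1$ positive zeros, all simple. By Lemma \ref{lem:allplus} and Proposition \ref{prop:long}, it follows that $N(L)\geq\ell+1$ for all large $L$. Therefore
\[
L_\ell=\sup\{L>R:N(L)\leq\ell\}\in(R,\infty).
\]
By \eqref{eq:jump}, $N(L_\ell)=\ell$, and $\mathtt c_{L_\ell}$ has $\theta=\frac\pi2$ at $x=0$.

Reflection gives a smooth closed self-shrinker. It is embedded because its profile is a graph over the axis, and it is star-shaped because $h>0$. The radius has $2\ell+1$ critical points, which alternate between tops and necks and begin with a top. Thus there are exactly $\ell$ necks, and $\kappa_1<0$ along each of them.
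\end{proof}

\section{Catenoidal self-shrinkers}\label{sec:cat}

Let $\alpha>1$. For $b\in(0,1)$, we solve \eqref{eq:graph} with $r(0)=b$ and $r_x(0)=0$. Let $[0,x_b)$ be the maximal interval on which $S>0$ and $P<1$. On this interval,
\begin{equation}\label{eq:catmon}
r_{xx}>0,\qquad S_x=-xr_{xx}\leq0,\qquad(r/x)_x<0,\qquad0\leq r_x<r/x .
\end{equation}
If $x_b<\infty$, then $r$ and $r_x$ have finite limits at $x_b$, and exactly one of two things happens. Either $S\to0$, in which case we write $b\in U_0$, or $P\to1$, in which case we write $b\in U_1$.

\begin{lemma}\label{lem:U}
The sets $U_0$ and $U_1$ are open and nonempty.
\end{lemma}

\begin{proof}
\emph{The set $U_1$.} Where $P=1$ we have $r_{xx}=0$, and so $P_x=r_x/r>0$. The exit is transversal, and $U_1$ is open.

As $b\to1$, the function $(r-1)/(1-b)$ converges on compact intervals to the solution $v$ of \eqref{eq:lin} with $v(0)=-1$ and $v'(0)=0$. Its slope $\psi$ solves \eqref{eq:hermite} with $\psi(0)=0$ and $\psi_z(0)>0$, and
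\[
\bigl(e^{-z^2/2}(z\psi_z-\psi)\bigr)_z=-(\alpha-1)e^{-z^2/2}z\psi .
\]
If $\psi$ were positive on $(0,\infty)$, we would get $(\psi/z)_z\leq-c\,z^{-2}e^{z^2/2}$ for $z\geq1$, with $c>0$. This contradicts $\psi>0$. So $v''<0$ at some $x>0$. For $b$ near $1$, it follows that $P>1$ at that point, while $S>\frac12$ up to it. Hence $b\in U_1$.

\emph{The set $U_0$.} Let $b\in U_0$ and let $s>0$ be small. Choose $x_1\in[\frac12x_b,x_b)$ with $S(x_1)<s$. For $b'$ near $b$, we have $x_{b'}>x_1$ and still $S(x_1)<s$. By \eqref{eq:catmon}, on $[x_1,x_1+1]\cap[0,x_{b'})$ we have $S<s$ and $r+W\leq C$, with $C$ independent of $s$. For small $s$ this gives $P\leq\frac12$, and then
\[
S_x\leq-x|g(\tfrac12)|/r\leq-c<0,
\]
with $c$ independent of $s$. If $s<c$, then $S$ reaches zero before $x_1+1$. So $U_0$ is open.

Finally, we show that small values of $b$ belong to $U_0$. Let $\hat r(\xi)=b^{-1}r(b\xi)$ and $\hat S=\hat r-\xi\hat r'\leq1$. All estimates below refer to $\xi<x_b/b$. Since $|g|\leq n-1$ on $(0,1]$, we have $\hat r''\leq(n-1)(1+\hat r'^2)$. Hence $\hat r'\leq1$ for $\xi\leq\xi_1=\frac{\pi}{4(n-1)}$. By \eqref{eq:catmon}, we then have $\hat r\leq C\xi$ and $\hat r'\leq C$ for $\xi\geq\xi_1$, where $C=C(n)$.

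Let $c=|g(\frac12)|/C$ and $\Xi=\xi_1+2/c$. For small $b$,
\[
P=b^{1+\beta}\hat r\hat S^\beta W^{1-\beta}\leq\tfrac12\qquad\text{for }\xi\leq\Xi .
\]
Therefore $\hat S'\leq-c$ for $\xi_1\leq\xi\leq\Xi$, and $\hat S$ reaches zero before $\Xi$. Thus $b\in U_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(i)}]
By Lemma \ref{lem:U} and the connectedness of $(0,1)$, there is $b$ with $x_b=\infty$. The even extension of $r$ generates a properly embedded self-shrinker with $1-n<a<0$ and $0<\kappa_2\leq1/b$.

By \eqref{eq:catmon}, $r/x$ decreases to a limit $m>0$. The inequality $P<1$ gives $S\leq Cx^{-\alpha}$ for large $x$. Integrating $(r/x)_x=-S/x^2$, we obtain $0<r-mx\leq Cx^{-\alpha}$. So the hypersurface is asymptotic to the cone $r=m|x|$.
\end{proof}

\section{Nonconvex neckpinches}\label{sec:neck}

In this section $F$ is concave, $\alpha>1$, and $\gamma=F^\alpha$. A closed admissible hypersurface has a unique maximal admissible evolution $M_t$, $0\leq t<T$, which inherits its symmetries. We use the standard continuation criterion: \emph{if $T<\infty$, then the principal curvatures do not stay in a compact subset of $\Gamma$.} It follows from the H\"older estimates for second derivatives in \cite{An2}, which apply to increasing functions of a concave operator, together with Schauder theory. For $F=H$, see also \cite{Sc1}. This is our only use of concavity.

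We also use the standard evolution equation
\begin{equation}\label{eq:jacobi}
\partial_tZ=\gamma^{ij}\nabla_i\nabla_jZ+\gamma^{ij}A_{ik}A_{kj}\,Z,
\end{equation}
where $A$ is the second fundamental form and $\gamma^{ij}=\partial\gamma/\partial A_{ij}$. It holds for $Z=\gamma$, so $\min_{M_t}F$ is nondecreasing. It also holds for $Z=\langle X-X_0,\nu\rangle+(1+\alpha)(t-t_0)\gamma$, for any $X_0$ and $t_0$.

\subsection{Two preserved inequalities}

\begin{lemma}\label{lem:prolate}
If $M_0$ is a rotational sphere with $\kappa_1\leq\kappa_2$, then so is $M_t$.
\end{lemma}

\begin{proof}
We regard $\gamma$ as a function of $(\kappa_1,\kappa_2)$, with partial derivatives $\gamma_1,\gamma_2>0$. Along the flow,
\[
\partial_t\kappa_1=\gamma_{\tau\tau}+\kappa_1^2\gamma,\qquad\partial_t\kappa_2=\frac{r_\tau}{r}\gamma_\tau+\kappa_2^2\gamma,\qquad\partial_tr=-r\kappa_2\gamma .
\]
The function $e=(\kappa_2-\kappa_1)/r^2$ is smooth, and it is even in $\tau$ at the poles. By \eqref{eq:basic}, $-\gamma_\tau/r=\gamma_1re_\tau+(3\gamma_1+\gamma_2)r_\tau e$. Therefore
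\[
\partial_te=\frac1r\bigl(\gamma_1re_\tau+(3\gamma_1+\gamma_2)r_\tau e\bigr)_\tau+(\kappa_1+3\kappa_2)\gamma e .
\]
This has the form
\[
\partial_te=\gamma_1e_{\tau\tau}+\Bigl(\partial_\tau\gamma_1+(4\gamma_1+\gamma_2)\frac{r_\tau}{r}\Bigr)e_\tau+Ve .
\]
The coefficient $V$ is bounded on compact time intervals, because $(3\gamma_1+\gamma_2)r_\tau$ is even at the poles. At a pole, $r^{-1}r_\tau e_\tau$ equals $e_{\tau\tau}$. Thus $\partial_te\geq Ve$ at every spatial minimum of $e$, and $e\geq0$ is preserved.
\end{proof}

In the setting of Lemma \ref{lem:prolate}, $H>0$ forces $\kappa_2>0$. Hence the profile is a graph $r=r(x,t)$ over an interval, and $M_t$ is embedded. In the variables $y=r^2$ and $j=\frac12y_x$, we have
\begin{equation}\label{eq:yj}
\rho^2=y+j^2,\qquad a=1-\frac{y}{\rho^2}(1+j_x),\qquad y_t=-2\rho^{1-\alpha}\Phi(a),
\end{equation}
where $\Phi=f^\alpha$. In particular, $a\leq1$ is equivalent to $y_{xx}\geq-2$. Differentiating \eqref{eq:yj}, we find
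\[
\rho_x=\frac{j(1+j_x)}{\rho},\qquad a_x=-\frac{yj_{xx}+2aj(1+j_x)}{\rho^2}.
\]
Consequently,
\begin{equation}\label{eq:j}
\rho^{1+\alpha}j_t=\Phi'(a)\,yj_{xx}+j(1+j_x)B(a),\qquad B(a)=(\alpha-1)\Phi(a)+2a\Phi'(a).
\end{equation}
The hypothesis $\alpha>1$ enters through $B(0)=\alpha-1>0$. It allows us to fix $\delta\in(0,\frac12)$ such that $-2\delta>a_-$ and $B>0$ on $[-\delta,1]$.

\begin{lemma}\label{lem:slope}
Let $M_t$ be as in Lemma \ref{lem:prolate} and symmetric about $\{x=0\}$. Assume that $y>0$ on $[0,1]\times[0,T)$, that $j(x,0)\geq\delta x$ on $[0,1]$, and that $j(1,t)\geq\delta$ for $t<T$. Then $j\geq\delta x$ on $[0,1]\times[0,T)$, and $a(0,t)\leq-\delta$.
\end{lemma}

\begin{proof}
The function $J=j-\delta x$ is nonnegative on the parabolic boundary, since $j(0,t)=0$. At a negative spatial minimum of $J$ we have $j_x=\delta$ and $j_{xx}\geq0$. By \eqref{eq:yj}, $a\in[-\delta,1]$ there, so $B(a)>0$. Since $j\geq J$, \eqref{eq:j} gives
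\[
J_t\geq\rho^{-1-\alpha}(1+\delta)B(a)\,J\geq CJ,
\]
where $C$ is bounded on compact time intervals. Hence $J\geq0$. At $x=0$ this gives $j_x\geq\delta$, and $a=-j_x$ there by \eqref{eq:yj}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
The constants $c,C>0$ below are independent of the small parameter $\eps>0$.

\emph{Step 1: the initial hypersurface.} Choose a smooth even function $y_0$ with $y_0=2\delta x^2$ on $[-2,2]$, such that $y_0''$ is nonincreasing on $[0,\infty)$, is at least $-2$, and is eventually negative. For $\eps\in(0,1]$, the function $y_0+\eps^2$ has a single positive zero, which is simple. Hence
\[
M_0=\{r^2=y_0(x)+\eps^2\}
\]
is a smooth embedded sphere. On it, $-1\leq j_x\leq2\delta$. By \eqref{eq:yj}, we have $-2\delta\leq a\leq1$ and $\rho\leq C$, so $M_0$ is admissible and $F\geq c$.

Along the flow we therefore have $a\leq1$ and $F\geq c$, and thus $\kappa_2\geq F/f(1)\geq c$. At $x=0$, the radius $r(t)$ satisfies $r(0)=\eps$ and $r'(t)=-\gamma\leq-c$. It follows that
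\begin{equation}\label{eq:T}
T\leq C\eps .
\end{equation}

\emph{Step 2: the neck.} Since $y_0''\geq-2$, the round sphere
\[
r^2=y_0(1)+y_0'(1)(x-1)-(x-1)^2
\]
lies inside $M_0$. Comparing with its evolution, and using \eqref{eq:T}, we obtain $y(1,t)\geq2\delta-C\eps$. In particular, $y(1,t)\geq\delta$ for small $\eps$.

Moreover, $y\leq y_0+\eps^2$ and $y_{xx}\geq-2$. With $s=\delta/2$, it follows that
\[
y_x(1,t)\geq\frac{y(1,t)-y(1-s,t)}{s}-s\geq2\delta(2-s)-s-C\eps\geq2\delta
\]
for small $\eps$. So Lemma \ref{lem:slope} applies. We conclude that $r(\cdot,t)$ is increasing on $[0,1]$, and that
\begin{equation}\label{eq:neckratio}
\kappa_1\leq-\delta\kappa_2=-\delta/r(t)\qquad\text{at }x=0 .
\end{equation}
Since $a<0$ at $x=0$, we also have $F\leq\kappa_2$ there.

\emph{Step 3: the region $x\geq1$.} Let $X_0$ be the point of the axis with $x=1$, and let
\[
\tilde h=\langle X-X_0,\nu\rangle=\frac{y-(x-1)j}{\rho}.
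\]
At $t=0$, the numerator has second derivative $-(x-1)j_{xx}\geq0$ for $x\geq1$. At $x=1$, it is at least $2\delta$ and has positive derivative. Hence $\tilde h\geq c$ on $M_0\cap\{x\geq1\}$, where also $\gamma\leq C$. On $M_t\cap\{x=1\}$ we have $\tilde h=y\kappa_2\geq c$ and $\gamma\leq(f(1)/r)^\alpha\leq C$.

Thus there is $t_0>0$, independent of $\eps$, such that $Z=\tilde h+(1+\alpha)(t-t_0)\gamma$ is nonnegative on the parabolic boundary of $\{x\geq1\}$. By \eqref{eq:jacobi} and the maximum principle, $Z\geq0$ in this region. For small $\eps$ we have $T\leq t_0/2$, and therefore
\[
c\leq\tfrac12(1+\alpha)t_0\,\gamma\leq\tilde h\leq C\qquad\text{on }M_t\cap\{x\geq1\}.
\]

Now consider a maximum point of $\kappa_2$ on $M_t\cap\{x\geq1\}$. If it lies on $\{x=1\}$, then $\kappa_2\leq1/r\leq C$. If it is umbilic, which includes the pole, then $\kappa_2=F/f(1)\leq C$. In the remaining case, $\cos\theta=0$ by \eqref{eq:basic}, and so $\kappa_2=1/r=1/\tilde h\leq C$. Hence $\kappa_2\leq C$ on $\{x\geq1\}$.

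\emph{Step 4: conclusion.} Fix $\eps$ so small that the previous steps apply. By Steps 2 and 3 and by symmetry, $\kappa_2\leq\max\{C,1/r(t)\}$ on $M_t$. For every $C'$, the curvature vectors in $\Gamma$ with $\kappa_1\leq\kappa_2\leq C'$ and $F\geq c$ form a compact subset of $\Gamma$, by (F2). Since $T<\infty$ and $r(t)$ is decreasing, the continuation criterion forces $r(t)\to0$ as $t\to T$.

If \eqref{eq:convest} held for some $\eta<\delta$, then \eqref{eq:neckratio} and $F\leq\kappa_2$ would give $(\delta-\eta)/r(t)\leq C_\eta$ for all $t<T$. This is impossible, and the proof is complete. \qed

\section{Further directions}\label{sec:further}

Our results leave three ranges of exponents undecided.

\begin{op}
Does \eqref{eq:convest} hold for the $H^\alpha$-flow of closed mean convex hypersurfaces when $\alpha<1$? In this range $B(0)<0$ in \eqref{eq:j}, so the mechanism behind Theorem \ref{thm:A} is absent.
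\end{op}

\begin{op}
Is the sphere the only closed embedded self-shrinker of the $H^\alpha$-flow with $H>0$ when $1<\alpha\leq3$?
\end{op}

\begin{op}
For which $\alpha\leq\frac n{n+2}$ is there a nonround closed convex self-shrinker? Proposition \ref{prop:long} holds in this range, but our proof of Proposition \ref{prop:nearsphere} does not apply.
\end{op}

\begin{thebibliography}{99}

\bibitem{ABS} H. Alencar, M. Batista and G. Silva Neto, \emph{Asymptotically conical shrinking ends of the $r$-mean curvature flow: rotational construction and uniqueness}, arXiv:2610.14227.

\bibitem{AS} R. Alessandroni and C. Sinestrari, \emph{Convexity estimates for a nonhomogeneous mean curvature flow}, Math. Z. \textbf{266} (2010).

\bibitem{Ana} K. Anada, \emph{Contraction of surfaces by harmonic mean curvature flows and nonuniqueness of their self similar solutions}, Calc. Var. Partial Differential Equations \textbf{12} (2001).

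\bibitem{An1} B. Andrews, \emph{Classification of limiting shapes for isotropic curve flows}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem{An2} B. Andrews, \emph{Fully nonlinear parabolic equations in two space variables}, arXiv:math/0402235.

\bibitem{ALM1} B. Andrews, M. Langford and J. McCoy, \emph{Convexity estimates for hypersurfaces moving by convex curvature functions}, Anal. PDE \textbf{7} (2014).

\bibitem{ALM2} B. Andrews, M. Langford and J. McCoy, \emph{Convexity estimates for surfaces moving by curvature functions}, J. Differential Geom. \textbf{99} (2015).

\bibitem{AR} B. Andrews and D. Rajpal, \emph{Affine boosted Gauss curvature flow}, arXiv:2611.25390.

\bibitem{ADS} S. Angenent, P. Daskalopoulos and N. \v Se\v sum, \emph{Unique asymptotics of ancient convex mean curvature flow solutions}, J. Differential Geom. \textbf{111} (2019).

\bibitem{BCD} S. Brendle, K. Choi and P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219} (2017).

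\bibitem{CLW} H. Cheng, J. Lai and G. Wei, \emph{Singular rotational self-similar tori for odd $\sigma_k$-curvature flows}, arXiv:2609.01346.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. (2) \textbf{175} (2012).

\bibitem{FM} A. Friedman and B. McLeod, \emph{Blow-up of positive solutions of semilinear heat equations}, Indiana Univ. Math. J. \textbf{34} (1985).

\bibitem{GLM} S. Gao, H. Li and H. Ma, \emph{Uniqueness of closed self-similar solutions to $\sigma_k^\alpha$-curvature flow}, NoDEA Nonlinear Differential Equations Appl. \textbf{25} (2018).

\bibitem{GLW} S. Gao, H. Li and X. Wang, \emph{Self-similar solutions to fully nonlinear curvature flows by high powers of curvature}, J. Reine Angew. Math. \textbf{783} (2022).

\bibitem{Gu} S.-H. Guo, \emph{Existence of self-shrinkers to the degree-one curvature flow with a rotationally symmetric conical end}, J. Differential Equations \textbf{263} (2017).

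\bibitem{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990).

\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. \textbf{183} (1999).

\bibitem{KM} S. Kleene and N. M. M\o ller, \emph{Self-shrinkers with a rotational symmetry}, Trans. Amer. Math. Soc. \textbf{366} (2014).

\bibitem{LWZZ} T. Luo, Y. Wei, R. Zhang and R. Zhou, \emph{Entropy and round-point convergence for the $\sigma_k$-curvature flow}, arXiv:2611.03249.

\bibitem{Ly} S. Lynch, \emph{Convexity estimates for hypersurfaces moving by concave curvature functions}, Duke Math. J. \textbf{171} (2022).

\bibitem{Mc} J. McCoy, \emph{Self-similar solutions of fully nonlinear curvature flows}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{10} (2011).

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

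\bibitem{Re} S. Rengaswami, \emph{Classification of bowl-type translators to fully nonlinear curvature flows}, J. Geom. Anal. \textbf{34} (2024).

\bibitem{SGKM} A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov and A. P. Mikhailov, \emph{Blow-up in Quasilinear Parabolic Equations}, de Gruyter, 1995.

\bibitem{Sc1} F. Schulze, \emph{Evolution of convex hypersurfaces by powers of the mean curvature}, Math. Z. \textbf{251} (2005).

\bibitem{Sc2} F. Schulze, \emph{Convexity estimates for flows by powers of the mean curvature}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{5} (2006).

\bibitem{Sc3} F. Schulze, \emph{Nonlinear evolution by mean curvature and isoperimetric inequalities}, J. Differential Geom. \textbf{79} (2008).

\bibitem{TS} J. Torres Santaella, \emph{Rotationally symmetric translating solitons of fully nonlinear extrinsic geometric flows: Classification and Applications}, arXiv:2512.23623.

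\bibitem{Wh} B. White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. \textbf{16} (2003).

\end{thebibliography}

\end{document}
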